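\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calX}{\mathcal X}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\new}{\mathrm{new}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
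\numberwithin{equation}{section}

\begin{document}

\title{Bias of signs of newforms within congruence classes modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newforms of fixed weight and level are known to be biased toward root number
$+1$, by an amount which is essentially a class number. We compute this bias,
and that of every pattern of Atkin--Lehner signs, inside each congruence class
modulo a prime above $2$, in all levels and even weights. Every class contains
at least as many forms of root number $+1$ as of root number $-1$, apart from
one class when the level is the square of a squarefree number. For Hilbert
modular forms, outside an explicit set of levels, the analogous inequality
holds in all weights precisely when $2$ splits completely in the base field.
We also find the sharp weight from which every irreducible class of squarefree
level contains all sign patterns.
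\end{abstract}

\maketitle

\section*{Introduction}

Let $k\ge2$ be even and let $S_k^\new(N)$ be the span of the weight $k$
newforms on $\Gamma_0(N)$. These newforms can be sorted by root number, or more
finely by Atkin--Lehner signs. They can also be sorted by congruences. Fix a
prime $\lambda$ of $\overline\Q$ above $2$, and put two newforms in the same
\emph{class} if all their Fourier coefficients agree modulo $\lambda$. A class
is determined by the system $\theta=(a_p \bmod\lambda)_{p\nmid N}$, and we
write $S_k^\new(N)_\theta$ for its span. In this paper we determine how the
signs are distributed inside every class.

For the whole space, Martin \cite{M18} found exact formulas in squarefree
level. He observed that root number $+1$ occurs at least as often as $-1$, with
an excess given by the class number of $\Q(\sqrt{-N})$. Cubic levels were
treated in \cite{PQ} and, over totally real fields, in \cite{LPW}. In
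\cite{M23} the inequality was proved for every $N$ which is not the square of a
squarefree number. Local signs in non-squarefree level are studied in
\cite{Assaf}, \cite{M25} and \cite{RLWX}, and prescribed supercuspidal
components in \cite{KnM}. The dimension formulas in these papers impose
conditions only at primes dividing $N$. Membership in a class is a condition at
all the other primes, and the trace formula does not see it directly.

\medskip
In Section \ref{sec:pm} we compute the number $\Delta(N,k,\theta)$ of newforms
in the class $\theta$ with root number $+1$ minus the number with root number
$-1$. Our main result, Theorem \ref{thm:main}, gives
\[ \Delta(N,k,\theta)\ge0 \]
for all $N$, $k$ and $\theta$, unless $N$ is the square of a squarefree number
and $\theta$ is identically zero. So the newforms of root number $-1$ can be
matched injectively with congruent newforms of root number $+1$. The exception
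is needed for each such $N$, and $\lambda$ cannot be replaced by $4$ or by an
odd prime.

The formula is simplest for squarefree $N\ge3$, where it reads
\[ \Delta(N,k,\theta)=\tfrac12\,[h(-4N)]_2\sum_{\theta_\chi=\theta}\beta_0(\chi)-\delta. \]
Here $[\,\cdot\,]_2$ is the $2$-part, $\chi$ runs over the characters
$\Pic(\Z[\sqrt{-N}])\to\Fb^\times$, and $\theta_\chi$ is given at odd primes by
the traces of $\Ind\chi$. The weights $\beta_0(\chi)\in\{0,1,2\}$ are explicit,
and $\delta$ is zero except for the Eisenstein class in weight $2$. Summing
over $\theta$ recovers Martin's formula, and explains its shape: the odd part
of the class number lists the classes where the excess forms lie, and the
$2$-part measures the excess in each.

One would like the same inequality for Hilbert modular forms over every totally
real field $F$. We decide when it holds. Leave aside the levels which are a
divisor of $2$ times the square of a squarefree ideal, and define classes using
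odd primes. Then the inequality is true in parallel weight $2$ for every $F$,
and it is true in all weights if and only if $2$ splits completely in $F$
(Theorem \ref{thm:hilbert}).

In Section \ref{sec:pat} we give the number of forms in a class with any
prescribed pattern of Atkin--Lehner signs, in arbitrary level. The total sizes
of the classes, which we do not compute, are the only inexplicit terms. In
squarefree level the patterns in an irreducible class are biased by at most one
product of signs, and in odd squarefree level the extremal pattern found in
\cite{M18} is extremal in every class.

Finally, in Section \ref{sec:occur} we show that for squarefree $N$ and $k\ge8$
each irreducible class which occurs contains all $2^{\omega(N)}$ sign patterns.
This fails for $k=6$. Congruences mod $2$ with prescribed signs were
constructed under further hypotheses by Le Hung and Li \cite{LL} and by Martin
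\cite{Mcong}.

\medskip
The proofs rest on a fixed point formula, given in Section \ref{sec:traces}.
Its method is Smith theory. The idea of following Hecke operators through Tate
cohomology to a fixed locus is due to Ash \cite{Ash} and Treumann--Venkatesh
\cite{TV}; we use it to extract exact traces in characteristic zero. The problem
of counting Atkin--Lehner signs in a congruence class was raised by Anni,
Ghitza and Medvedovsky, who have announced results on $W_p$ modulo the same
prime $p\ge5$. In prime level and weight $2$, the $2$-part of the class number
also appears in results on the sizes of classes: the formula of
Calegari--Emerton \cite{CE} for the Eisenstein class, and the lower bounds
conjectured by Kedlaya--Medvedovsky \cite{KeM} and proved by Taylor \cite{Tay}.

\section{Traces of Atkin--Lehner operators on a class}\label{sec:traces}

In this section $F$ is a totally real field of degree $d$, $v$ denotes a prime
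of $F$, and $q_v$ is its norm. We use $\lambda$ to embed $\overline\Q$ in
$\overline\Q_2$, so each real embedding $\sigma$ of $F$ lies over some
$v\mid2$. The weight is $k=(k_\sigma)$, where $k_\sigma=2m_\sigma+2$ with
integers $m_\sigma\ge0$. We put $(-1)^{k/2}=\prod(-1)^{k_\sigma/2}$, and $k=2$
means that all $k_\sigma=2$. We write $[r]_2$ for the $2$-part of a positive
rational number $r$, and $\tau$ for the divisor function.

Let $G=\PGL_2$ over $F$, let $\hat G$ be its group of finite adelic points, and
let $K\subset\hat G$ be the image of $K_0(N)$. Let $S_k(N)$ be the space of
holomorphic cusp forms on $G$ of weight $k$ and level $K$. Write $N=QM$ with
$Q,M$ coprime and $Q\ne1$. The operator $W_Q$ is right translation by the
involution $w\in\hat G$ which is
$\left(\begin{smallmatrix}0&1\\ \varpi_v^{v(Q)}&0\end{smallmatrix}\right)$ at
$v\mid Q$ and $1$ elsewhere. The root number of a newform is its
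$(-1)^{k/2}W_N$-eigenvalue.

Let $P$ be the set of primes not dividing $2N$, together with $2$ if $F=\Q$ and
$N$ is odd. For odd $v\in P$, let $T_v$ be the sum over the $q_v+1$ neighbors
in the tree of $G(F_v)$. If $2\in P$, let $T_2$ be $2^m$ times this sum. Over
$\Q$, the $T_p$-eigenvalue of a newform is congruent to $a_p$. A \emph{system}
is a function $\theta:P\to\Fb$, and a subscript $\theta$ denotes the part of a
Hecke module where the eigenvalues of each $T_v$ reduce to $\theta(v)$. Put
$\delta=1$ if $k=2$ and $\theta(v)=q_v+1$ for all $v\in P$, and $\delta=0$
otherwise. Our formulas remain true, by summation, if finitely many primes are
removed from $P$. We do this without comment when comparing levels.

\medskip
Let $\calH=(\mathbb C-\mathbb R)^d$, $X=\calH\times\hat G/K$ and
$Y=G(F)\backslash X$. Let $L$ be a sufficiently large finite extension of
$\Q_2$, with integers $\calO$, and let
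\[ V=\bigotimes_\sigma\left(\Sym^{2m_\sigma}L^2\otimes{\det}^{-m_\sigma}\right). \]
The group $\hat G$ acts on $V$ through its components above $2$. Choose a
lattice $\Lambda\subset V$ stable under $K$ and $w$, taking
$\Lambda=\Sym^{2m}\calO^2$ if $2\in P$. Let $\calC$ be the complex of
$G(F)$-equivariant $V$-valued singular cochains on $X$ which take values in
$g\Lambda$ on $\calH\times\{gK\}$. Then $w$ and the $T_v$ act on $\calC$ by
right translations and commute, and $\calC\otimes L$ computes $H^*(Y,V)$.

Let $Z\subset X$ be the preimage of the fixed points of $w$ in $Y$, and let
$A\subset\calC^0$ consist of the functions supported on $Z$. We let $T_v$ act
on $A$ by applying $T_v$ and then restricting to $Z$. These truncated operators
are computed below, where it will be clear that they commute.

\begin{lem}\label{lem:smith}
For every system $\theta$,
\[ \sum_i(-1)^i\tr(w\mid H^i(Y,V)_\theta)=\tr(w\mid A_\theta\otimes L). \]
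\end{lem}

\begin{proof}
Put $C=\{1,w\}$. The group $G(F)\times C$ acts properly on $X$. After cutting
off the cusps we can triangulate $X$ equivariantly, with finitely many orbits
of simplices, so that the stabilizer of a simplex fixes it pointwise. As a
complex of $\calO[C]$-modules, $\calC$ is homotopy equivalent to the
corresponding complex $\mathcal D$ of simplicial cochains (cf.\ \cite{Ill}),
which is bounded and finitely generated.

A nontrivial element of $G(F)$ has finitely many fixed points in $\calH$. Hence
$Z$ consists of vertices, and $w$ permutes freely the $G(F)$-orbits of all
other simplices. So the kernel of the restriction $\mathcal D\to A$ is a
bounded complex of induced $C$-modules, and for large $n$ the composite
\[ \mathbb H^n(C,\calC)\to H^n(C,\calC^0)\to H^n(C,A) \]
is an isomorphism. The first map commutes with the $T_v$. So does the second,
because $\calC^0$ is the direct sum of $A$ and an induced module.

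For a finitely generated $\calO[C]$-module $A'$ and $n\ge1$, the Herbrand
quotient gives
\[ \len H^{2n}(C,A')-\len H^{2n+1}(C,A')=\len(\calO/2)\,\tr(w\mid A'\otimes L). \]
Now take the $\theta$-part of the spectral sequence
$H^a(C,H^b(\calC))\Rightarrow\mathbb H^{a+b}(C,\calC)$. It has finitely many
rows, and cup product with the generator of $H^2(C,\Z)$ makes it $2$-periodic
for large $a$. The differentials raise the total degree by one. So for large
$n$, the length in total degree $2n$ minus the length in total degree $2n+1$ is
the same on every page. Comparing the second page with the limit proves the
lemma.
\end{proof}

We begin with the left side. By the Eichler--Shimura isomorphism for $d=1$, and
by Harder \cite{Har} for $d>1$, there is an equality of virtual modules for $w$
and the Hecke operators
\begin{equation}\label{eq:euler}
 \sum_i(-1)^iH^i(Y,V)=(-2)^dS_k(N)+2^d\delta_{k,2}\sum_\eta\eta\circ\det-\delta_{d,1}I.
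\end{equation}
Here $\eta$ runs over the characters of the narrow class group $\Cl^+$ with
$\eta^2=1$. The module $I$ is the $K$-fixed part of the sum, over primitive
Dirichlet characters $\psi$, of the principal series with
$a_p=\psi(p)+\psi(p)^{-1}p^{k-1}$. (For $d>1$ the principal series occur
tensored with an exterior algebra on $d-1$ generators, and cancel.)

If $\psi$ has conductor $f$, its part of $I$ has the structure of the oldspace
of a newform of level $f^2$ with Atkin--Lehner signs $\psi_p(-1)$. So it
contributes to the trace of $w$ only if $Q$ is a square and $f^2\mid N$. In
that case write $\psi=\psi_1\psi_2$, with $\psi_1$ a character mod $\sqrt Q$
and $\psi_2$ of conductor $f_2$ prime to $Q$. The contribution is
$\psi_1(-1)\tau(M/f_2^2)$. If $Q>4$, there is an odd character mod $\sqrt Q$ of
$2$-power order. Multiplying $\psi_1$ by it preserves the system and changes
the sign. Hence $\tr(w\mid I_\theta)=0$ unless $Q=4$.

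\medskip
Next we describe $A$. If $(z,x)\in Z$, some $\gamma_x\in G(F)$ fixes $z$ and
satisfies $\gamma_xx=xw$. It has finite even order, and on replacing it by an
odd power we may assume that its order is a power of $2$. The stabilizer of $z$
in $G(F)$ is then $J=E^\times/F^\times$ for a CM extension $E/F$. Fix one
embedding in $M_2(F)$ of each such $E$. The group $J$ fixes $2^d$ points of
$\calH$, and its normalizer exchanges them in pairs. So $A\otimes L$ is the sum
over $E$ of $2^{d-1}$ copies of the space of $J$-equivariant $V$-valued
functions on
\[ \calX_E=\{x\in\hat G/K: xw\in Jx\}. \]

Let $J_v=E_v^\times/F_v^\times$ and let $\hat J$ be the finite adelic group.
Then $\calX_E$ is a finite union of $\hat J$-orbits. Let $U_x\subset\hat J$ be
the stabilizer of $x$, and put $h(U)=[\hat J:JU]$. The space $V$ has a basis
$e_j$, indexed by $j=(j_\sigma)$ with $|j_\sigma|\le m_\sigma$, on which
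$\hat J$ acts through its components above $2$ by
$\xi_j(t)=\prod_\sigma\sigma(t/\bar t)^{j_\sigma}$. (We fix an extension of
each $\sigma$ to $E$.) The equivariant functions on $\hat Jx$ have the basis
\[ tx\mapsto\Psi(t)e_j, \]
where $\Psi$ is a character of $\hat J/U_x$ which agrees with $\xi_j$ on $J$.
On this function $w$ acts by $\xi_j(\gamma_x)$. The character $\Psi\xi_j^{-1}$
of the compact group $J\backslash\hat J$ reduces to a character
$\chi:J\backslash\hat J\to\Fb^\times$, which we call the reduction of $\Psi$.

View the tree at $v$ as the set of lattice classes in $E_v$. Let $R_c$ be the
order of conductor $v^c$ in $E_v$, and $U_v^c\subset J_v$ the image of
$R_c^\times$. The vertices with multiplier ring $R_c$ form one $J_v$-orbit,
with stabilizer $U_v^c$. For $c\ge1$ we have
$[U_v^0:U_v^c]=q_v^{c-1}(q_v-(E/v))$, where $(E/v)$ is $1$, $0$ or $-1$ as $v$
is split, ramified or inert.

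If $v\in P$ is odd, then $\gamma_x$ fixes the vertex $x_v$ and has distinct
eigenvalues mod $v$. So $v$ is unramified in $E$ and $x_v$ has multiplier ring
$R_0$. Such vertices form a line translated by $J_v$ if
$v=\frakp\bar\frakp$ splits, and a single point if $v$ is inert. Thus our basis
function is an eigenvector of the truncated $T_v$, and its eigenvalue reduces
to
\[ \theta_\chi(v)=\begin{cases}\chi(\frakp)+\chi(\frakp)^{-1}&v\text{ split},\\
0&v\text{ inert}.\end{cases} \]
These are the Frobenius traces of $\Ind_E^F\chi$. If $\chi\ne1$, this
representation is irreducible with dihedral image of twice odd order. So in
that case $\theta_\chi$ is nonzero at infinitely many primes, and it determines
$E$ and the pair $\chi^{\pm1}$.

\medskip
Every element of $wK$ has $\tr^2/\det$ divisible by $Q$. For an element of
order $2^a\ge4$ this quantity is $(1+\zeta)(1+\zeta^{-1})$, with $\zeta$ a
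primitive $2^a$-th root of unity, which divides $2$. So assume for now that
$Q\nmid2$. Then $\gamma_x$ is the unique involution $\iota=\sqrt{-a}$ in $J$,
where $E=F(\sqrt{-a})$. Hence $\calX_E$ is the restricted product of the sets
\[ \calX_v=\{x\in G(F_v)/K_v:\iota x=xw_v\}. \]
The elements of $G(F_v)/K_v$ are the ordered pairs of vertices at distance
$v(N)$, so each $x\in\calX_v$ has stabilizer $U_v^{c(x)}$ for some $c(x)$. If
$v\mid M$, then $\calX_v$ consists of the pairs in the subtree fixed by
$\iota$. If $v\nmid M$, then $\calX_v$ is identified with the set of vertices
which $\iota$ moves by distance exactly $n=v(Q)$.

The latter set is empty unless $n\equiv v(a)\bmod2$. In that case scale $\iota$
so that $v(a)=n$. A vertex with ring $R_c$ lies in $\calX_v$ exactly when
$\iota$ is a primitive element of $R_c$. The order generated by $\iota$ is
$R_{c_n}$, where
\[ 2c_n+v(\mathrm{disc}(E/F))=n+2v(2). \]
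Note that $c_1=0$, and that $\iota/\varpi_v$ generates $R_{c_n-1}$ when
$n\ge2$. Therefore
\begin{equation}\label{eq:orbits}
 \calX_v\text{ consists of the orbit }c=c_n\text{ if }n\ge1,
 \text{ and of the orbits }0\le c\le c_0\text{ if }n=0.
\end{equation}

Now fix $x\in\calX_E$, $j$ and $\chi$. We claim that the number of $\Psi$
reducing to $\chi$ is $[h(U_x)]_2$ if $\chi\bar\xi_j$ is trivial on $U_x$, and
$0$ otherwise, where the bar denotes reduction. The condition is clearly
necessary. Suppose it holds. The finite group $J\cap U_x$ does not contain
$\iota$, so it has odd order, and $\xi_j$ is trivial on it because $\bar\xi_j$
is. Thus characters $\Psi$ exist. They form a torsor under the dual of
$\hat J/JU_x$, and each mod $2$ character of this group has $[h(U_x)]_2$ lifts.
This proves the claim. Moreover, with $U^0=\prod U_v^0$,
\[ [h(U_x)]_2=H_E\prod_v[U_v^0:U_v^{c(x_v)}]_2,\qquad
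 H_E=\left[\frac{h(U^0)}{|J\cap U^0|}\right]_2. \]

Since $(-1)^{k/2}(-1)^d\xi_j(\iota)=\prod_\sigma(-1)^{m_\sigma-j_\sigma}$, the
sum over $x$ and $j$ now factors. Put
\[ s_v(c,\chi)=\sum_j\prod_\sigma(-1)^{m_\sigma-j_\sigma},\qquad
 g_v(\chi)=\sum_{x\in J_v\backslash\calX_v}[U_v^0:U_v^{c(x)}]_2\,s_v(c(x),\chi). \]
In the first formula $\sigma$ runs over the embeddings over $v$, and $j$ over
the tuples indexed by them for which $\chi\bar\xi_j$ is trivial on $U_v^c$. For
odd $v$, $s_v(c,\chi)$ is $1$ or $0$ as $\chi$ is trivial on $U_v^c$ or not. If
$v\mid2$ and $U_v^c$ is a pro-$2$ group, then $s_v(c,\chi)=1$. The basis
functions with reduction $\chi$ contribute $2^{d-1}H_E\prod_vg_v(\chi)$ to the
trace of $(-1)^{k/2}(-1)^dw$ on $A\otimes L$. This number is the same for
$\chi$ and $\chi^{-1}$.

\medskip
It remains to account for $T_2$ when $2\in P$. Then $E=\Q(\sqrt{-Q})$ with $Q$
odd, and the truncated $T_2$ is $2^m$ times the adjacency operator of the tree
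$\calX_2$. We restrict it to the functions transforming by a given $\Psi$, and
read off the tree from \eqref{eq:orbits}.

If $Q\equiv1\bmod4$, the tree is an edge, with eigenvalues $\pm1$. If
$Q\equiv3\bmod8$, it is a vertex with its three neighbors. The eigenvalues are
then $\pm\sqrt3$ if $\Psi$ is trivial on $U_2^0$, and $0$ otherwise.

If $Q\equiv7\bmod8$, the tree is a line with a leaf at each vertex, and $T_2$
has characteristic polynomial $T^2-2^m(y+y^{-1})T-4^m$. Here $y$ is the value
of $\Psi$ at a uniformizer of a prime $\frakp\mid2$, which we choose so that
$2^{-j}y$ is a unit reducing to $\chi(\frakp)$. For $m=0$ the roots reduce to
$\chi(\frakp)^{\pm1}$. For $m>0$ they reduce to $0,0$ if $|j|<m$, and to
$0,\chi(\frakp)^{\mp1}$ if $j=\pm m$. When these are counted with the signs
$(-1)^{m-j}$, the zeros cancel. So in all weights the contribution of $\chi$ is
shared equally between $\chi(\frakp)$ and $\chi(\frakp)^{-1}$. As the same
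holds for $\chi^{-1}$, we may assign all of it to $\chi(\frakp)$.

Hence the whole contribution of $\chi$ belongs to the system $\theta_\chi$,
provided we set
\begin{equation}\label{eq:theta2}
 \theta_\chi(2)=\begin{cases}
 \chi(\frakp)&\text{if }2=\frakp\bar\frakp\text{ splits in }E,\\
 1&\text{if $2$ does not split, $k=2$ and $\chi$ is trivial on $U_2^0$},\\
 0&\text{otherwise}.\end{cases}
\end{equation}

Lastly, take $F=\Q$ and $Q=2$. Besides the points already counted, $\gamma_x$
may have order $4$, so that $E=\Q(i)$ and we can take $\gamma_x=1+i$. There are
$\prod_{p\mid M}(1+\leg{-1}p)$ such orbits, each with $U_x=U^0$ and
$h(U^0)=1$. On each orbit there is one $\Psi$ for every even $j$ and none for
odd $j$, and $\chi=1$. The sum of $\xi_j(1+i)=i^j$ over even $j$ is
$(-1)^{\lfloor m/2\rfloor}$.

Combining all of this with Lemma \ref{lem:smith} and \eqref{eq:euler} gives the
following.

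\begin{prop}\label{prop:trace}
Suppose $Q\nmid2$, or $F=\Q$ and $Q=2$. Then for every system $\theta$,
\[ (-1)^{k/2}\tr(W_Q\mid S_k(N)_\theta)
 =\frac12\sum_{(E,\chi):\,\theta_\chi=\theta}H_E\prod_vg_v(\chi)
 -\delta\sum_\eta\eta(Q)-\frac{(-1)^{k/2}}2\rho. \]
Here $\rho=0$ except in two cases with $F=\Q$. If $Q=2$ and $\theta=0$, then
$\rho=(-1)^{\lfloor m/2\rfloor}\prod_{p\mid M}(1+\leg{-1}p)$. If $Q=4$, then
$\rho=\sum\tau(M/f^2)$, summed over the primitive $\psi$ of conductor $f$ with
$f^2\mid M$ and $\psi+\psi^{-1}\equiv\theta$.
\end{prop}

For $v\nmid M$, write $g_v^{(n)}$ for the value of $g_v(\chi)$ when $v(Q)=n$,
and put $g_v^{(n)}=0$ for $n<0$. It also vanishes if
$n\not\equiv v(a)\bmod 2$. For $F_v=\Q_2$ inert in $E$, define $\alpha(\chi)$
by this table, where $k$ is the weight at the embedding over $v$.
\begin{center}
\begin{tabular}{l|c|c}
 & $k\not\equiv4\bmod6$ & $k\equiv4\bmod6$\\ \hline
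$\chi$ trivial on $U_v^0$ & $2$ & $0$\\
$\chi$ nontrivial on $U_v^0$ & $1$ & $2$
\end{tabular}
\end{center}

\begin{lem}\label{lem:local}
Let $n\ge0$ with $n\equiv v(a)\bmod2$, and put $q=q_v$, $e=v(2)$.
\begin{enumerate}
\item If $v$ is odd or $n\ge1$, then $g_v^{(n)}$ is $[U_v^0:U_v^{c_n}]_2$ when
$\chi$ is trivial on $U_v^{c_n}$, and $0$ otherwise.
\item If $v\mid2$ is ramified in $E$ and $v(a)$ is even, then
$g_v^{(0)}=1+q+\dots+q^{c_0}$.
\item If $v\mid2$ is unramified in $E$, then
$g_v^{(0)}=s_v(0,\chi)+\frac{q^e-1}{q-1}$ and $g_v^{(2)}=q^e$. For $F_v=\Q_2$,
$g_v^{(0)}$ is $2$ if $v$ splits and $\alpha(\chi)$ if $v$ is inert.
\end{enumerate}
Consequently $g_v^{(n)}\ge g_v^{(n-2)}$ if $v$ is odd, or $n\notin\{0,2\}$, or
$F_v=\Q_2$, or $k_\sigma=2$ for all $\sigma$ over $v$.
\end{lem}

\begin{proof}
For $v\mid2$, the group $U_v^c$ is pro-$2$ if $c\ge1$, if $v$ is ramified in
$E$, or if $q=2$ and $v$ splits. So \eqref{eq:orbits} gives all the formulas
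except the one involving $\alpha$. In that case $U_v^0/U_v^1$ has order $3$ and
$\bar\xi_1$ is faithful on it. The sum of $(-1)^{m-j}$ over $|j|\le m$ with
$3\mid j$ is $-1$ if $m\equiv1\bmod3$, and $1$ otherwise. The other two residue
classes have equal sums, and the three sums add up to $1$. This gives the
table.

The quantity in (1) is nonnegative and nondecreasing in $n$. In case (2) we
have $g_v^{(2)}=q^{c_0+1}>g_v^{(0)}$. In case (3) we need
$0\le g_v^{(0)}\le q^e$. This is visible for $F_v=\Q_2$, and if the weights
over $v$ are all $2$ it follows from $s_v(0,\chi)\in\{0,1\}$.
\end{proof}

To pass to newforms, recall that a newform of level $Q_0M_0$, with $Q_0\mid Q$
and $M_0\mid M$, contributes to the trace of $W_Q$ on $S_k(QM)$ only if $Q/Q_0$
is a square. It then contributes $\tau(M/M_0)$ times its $W_{Q_0}$-eigenvalue.
This is a local consequence of newform theory (cf.\ \cite{SZ}). By M\"obius
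inversion,
\begin{equation}\label{eq:new}
 \tr(W_Q\mid S_k^\new(QM)_\theta)=\sum_{s^2\mid Q}\sum_{n\mid M}
 \mu(s)\,(\mu*\mu)(M/n)\,\tr(W_{Q/s^2}\mid S_k(nQ/s^2)_\theta).
\end{equation}

\section{Dimension formulas in a class I: plus and minus spaces}\label{sec:pm}

We now take $Q=N$, so that
$\Delta(N,k,\theta)=(-1)^{k/2}\tr(W_N\mid S_k^\new(N)_\theta)$. The two root
numbers occur in the class
$\frac12(\dim S_k^\new(N)_\theta\pm\Delta(N,k,\theta))$ times. Inserting the
first term of Proposition \ref{prop:trace} into \eqref{eq:new} produces
\[ B(N,k,\theta)=\frac12\sum_{(E,\chi):\,\theta_\chi=\theta}H_E
 \prod_v\left(g_v^{(v(N))}-g_v^{(v(N)-2)}\right), \]
whose factors are given by Lemma \ref{lem:local}. Over $\Q$ only
$E=\Q(\sqrt{-N})$ contributes.

\begin{thm}\label{thm:main}
Let $F=\Q$, $N\ge1$ and $k\ge2$ even.
\begin{enumerate}
\item If $\theta$ is nonzero at some odd prime, or if $N$ is not $1$, $2$ or
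$4$ times the square of a squarefree number, then
\[ \Delta(N,k,\theta)=B(N,k,\theta)-\delta\mu(N)^2. \]
\item We have $\Delta(N,k,\theta)\ge0$, unless $N$ is the square of a
squarefree number and $\theta$ is identically zero.
\end{enumerate}
\end{thm}

\begin{proof}
Under the second hypothesis of (1), no term of \eqref{eq:new} with
$\mu(s)\neq0$ has level $1$, $2$ or $4$, so Proposition \ref{prop:trace} gives
the formula. Suppose instead that $\theta$ is nonzero at an odd prime. Then
$\rho=0$ in levels $2$ and $4$. Every cuspidal eigenform of level $1$ has
$a_p\equiv0\bmod\lambda$ for all $p$ \cite{Hat}, so $S_k(1)_\theta=0$. The
level $1$ term of $B$ also vanishes, because a character $\chi\ne1$ for $\Q(i)$
is ramified at some odd prime. This proves (1).

By Lemma \ref{lem:local} we always have $B\ge0$. So where (1) applies, we only
need $B\ge1$ when $\delta=1$ and $N\ge3$ is squarefree. Then $\chi=1$, and $B$
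equals $[h(-4N)]_2$ if $N\equiv3\bmod4$ and $\frac12[h(-4N)]_2$ otherwise. In
the second case $h(-4N)$ is even by genus theory.

In the remaining cases $\theta$ vanishes at all odd primes. We may assume
$S_k^\new(N)\ne0$, and then $\delta\mu(N)^2=0$. If $N$ is not the square of a
squarefree number, then one term of \eqref{eq:new} has level $2$ or $4$ and
none has level $1$. So $\Delta=B\pm\frac12$, and $\Delta\ge0$ because it is an
integer.

Finally let $N$ be the square of a squarefree number and $\theta\ne0$. Then $N$
is odd, $\theta(2)\ne0$ and $S_k(1)_\theta=0$. By \eqref{eq:theta2} all terms
vanish unless $\delta=1$. If $\delta=1$, the expression in Proposition
\ref{prop:trace} takes the value $\frac14-1$ in level $1$, in place of the true
value $0$. Hence $\Delta=B\pm\frac34$, and again $\Delta\ge0$.
\end{proof}

The exception in (2) occurs for every such $N$. Indeed $\Delta(N,k,0)$ is then
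$(-1)^{k/2}\mu(\sqrt N)\dim S_k(1)$ plus terms which are bounded in $k$. As for
the modulus, the two newforms in $S_2(37)$ have opposite root numbers, and
their values of $a_2$ are $-2$ and $0$. So (2) is false for classes modulo $4$
or modulo an odd prime.

In squarefree level, Lemma \ref{lem:local} turns (1) into the formula of the
introduction.

\begin{cor}\label{cor:sqfree}
Let $N\ge3$ be squarefree. Then
\[ \Delta(N,k,\theta)=\tfrac12[h(-4N)]_2\sum_{\theta_\chi=\theta}\beta_0(\chi)-\delta, \]
where $\chi$ runs over the characters $\Pic(\Z[\sqrt{-N}])\to\Fb^\times$, and
$\beta_0(\chi)$ is $1$, $\alpha(\chi)$ or $2$ as $N\not\equiv3\bmod4$,
$N\equiv3\bmod8$ or $N\equiv7\bmod8$.
\end{cor}

For example, in level $11$ and weight $k\ge4$ the total excess is always $2$,
but its location moves. If $k\equiv4\bmod6$, all of it lies in the class of the
elliptic curve $X_0(11)$. Otherwise that class and the class $\theta=0$ each
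have excess $1$.

Martin asks in \cite{M23} whether perfect equidistribution of root numbers in
non-squarefree level is related to congruences mod $2$. By the theorem, if the
two root numbers are equally frequent in $S_k^\new(N)$ and $N$ is not the
square of a squarefree number, then they are equally frequent in every class.
This applies, for instance, to all $N\equiv28\bmod32$.

Sorting the classes by their value at $2$, and using \eqref{eq:theta2} and
\eqref{eq:new}, we also find the following.

\begin{cor}
Let $N$ be odd and $k\ge4$. If $N\not\equiv7\bmod8$, the two root numbers are
equally frequent in every class with $a_2\not\equiv0\bmod\lambda$. If
$N\equiv7\bmod8$, they are equally frequent in every class with
$a_2\equiv0\bmod\lambda$.
\end{cor}

\medskip
Next we consider other base fields. Call an ideal $N$ \emph{regular} if it is
not the product of a divisor of $2$ and the square of a squarefree ideal.

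\begin{thm}\label{thm:hilbert}
Let $F\ne\Q$. For regular $N$ we have
\[ \Delta(N,k,\theta)=B(N,k,\theta)-\delta\mu(N)^2\sum_\eta\eta(N). \]
\begin{enumerate}
\item Let $N$ be regular. Suppose that for each $v\mid2$ we have $F_v=\Q_2$, or
$v(N)\notin\{0,2\}$, or $k_\sigma=2$ for all $\sigma$ over $v$. Then
$\Delta(N,k,\theta)\ge0$ for all $\theta$.
\item Suppose $F_v\ne\Q_2$ for some $v\mid2$, and let $k$ be the parallel weight
$q_v+2$. Then there are infinitely many regular $N$ for which some class has
$\Delta(N,k,\theta)<0$.
\end{enumerate}
In particular, $\Delta(N,k,\theta)\ge0$ for all regular $N$ and all $k$,
$\theta$ if and only if $2$ splits completely in $F$.
\end{thm}

\begin{proof}
The formula follows from Proposition \ref{prop:trace} and \eqref{eq:new}.

(1) Lemma \ref{lem:local} gives $B\ge0$. So we may assume that $\delta=1$ and
that $N$ is squarefree and a square in $\Cl^+$. We must then show that
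$B=\frac12\sum_E\sum_x[h(U_x)]_2$ is at least $|\Cl^+[2]|$, where $x$ runs over
$\hat J\backslash\calX_E$.

By \eqref{eq:orbits}, the fields with $\calX_E\ne\emptyset$ correspond to the
square classes of totally positive $a$ with $v(a)\equiv v(N)\bmod2$ for all
$v$. These form a coset of the group of totally positive square classes with
even valuations. Taking the square root of the ideal maps that group onto
$\Cl^+[2]$ modulo the classes of principal ideals. The kernel is the group of
totally positive units modulo squares, whose order is the number of narrow
classes of principal ideals. So there are $|\Cl^+[2]|$ fields, and it suffices
to show $\sum_x[h(U_x)]_2\ge2$ for each.

This is clear if there is more than one orbit. If there is only one, then
\eqref{eq:orbits} shows that $U_x=U^0$ and that $E$ is ramified at every
$v\mid2$. It is also ramified at an odd prime dividing $N$, which exists since
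$N$ is regular. Uniformizers at two ramified primes generate a subgroup
$(\Z/2)^2$ of $\hat J/U^0$. This meets the image of $J$ in a cyclic group, as
the elements of $J$ in a compact subgroup of $\hat J$ form a finite cyclic
group. Hence $h(U^0)$ is even.

(2) Write $q=q_v=2^f$ and $e=v(2)$, so that $m_\sigma=m=q/2$. We first compute
$s_v(0,\chi)$ when $v$ is inert in $E$. The group $U_v^0/U_v^1$ is cyclic of
order $q+1=2m+1$. Up to inversion, the embeddings over $v$ give the characters
$\nu,\nu^2,\nu^4,\dots,\nu^{q/2}$ of this group, each $e$ times, where $\nu$ is
faithful. We lift them to characteristic zero. Then $s_v(0,\chi)$ is the
multiplicity of $\chi^{-1}$ in the virtual character
\[ \Phi=\prod_{i=0}^{f-1}\Big(\sum_{j=-m}^m(-1)^{m-j}\nu^{2^ij}\Big)^e. \]
If $z^{q+1}=1$ and $z\ne1$, then
\[ \sum_{j=-m}^m(-1)^{m-j}z^j=\frac{2z^{-m}}{1+z},\qquad
 \prod_{i=0}^{f-1}(1+z^{2^i})=-z^{-1},\qquad z^{-m(q-1)}=z^{-1}. \]
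So $\Phi$ is $1$ at the identity and $(-q)^e$ elsewhere. By Lemma
\ref{lem:local},
\[ g_v^{(0)}=\frac{q^e-1}{q-1}+\frac1{q+1}\cdot
 \begin{cases}1+q(-q)^e&\chi\text{ trivial on }U_v^0,\\
 1-(-q)^e&\text{otherwise}.\end{cases} \]
If $e$ is odd and $q\ge4$, the first value is negative. If $e$ is even, the
first value exceeds $q^e=g_v^{(2)}$. If $q=2$ and $e\ge3$ is odd, the second
value exceeds $q^e$. So in every case there are $n_v\in\{0,2\}$ and a choice of
$\chi|_{U_v^0}$ with $g_v^{(n_v)}-g_v^{(n_v-2)}<0$.

Now let $v_1$ be any odd prime. Choose a totally positive $a$ such that $v$ is
inert in $E=F(\sqrt{-a})$, and $a$ has odd valuation at $v_1$ and at the other
primes above $2$. The group $U_v^0\times U_{v_1}^0$ embeds in the profinite
group $J\backslash\hat J$. So there is a character $\chi$ with the chosen
restriction to $U_v^0$ which is nontrivial on $U_{v_1}^0$. For each prime
$u\ne v$, let $n_u$ be minimal with $g_u^{(n_u)}\ne0$. By Lemma
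\ref{lem:local}(1) this value is positive, and $n_u=0$ for almost all $u$. The
ideal $N$ with these exponents is regular, since $n_{v_1}$ is odd. Only
$(E,\chi^{\pm1})$ contribute to $B(N,k,\theta_\chi)$, so
$\Delta(N,k,\theta_\chi)<0$. Varying $v_1$ gives infinitely many levels.
\end{proof}

\section{Dimension formulas in a class II: local sign patterns}\label{sec:pat}

From now on $F=\Q$. Write $D\parallel N$ if $D\mid N$ and $(D,N/D)=1$. A sign
pattern $\eps$ for $D$ is a choice of $\eps(p)=\pm1$ for each $p\mid D$, and we
put $\eps(Q)=\prod_{p\mid Q}\eps(p)$. Let $S_k^{\new,\eps}(N)_\theta$ be
spanned by the newforms in the class $\theta$ with these Atkin--Lehner signs.

Let $\kappa_Q$ be the multiplicative function on odd integers prime to $Q$ with
\[ \kappa_Q(p)=\leg{-Q}p-1,\qquad\kappa_Q(p^2)=-\leg{-Q}p,\qquad
 \kappa_Q(p^i)=0\quad(i\ge3). \]
For a character $\chi:\Pic(\Z[\sqrt{-Q}])\to\Fb^\times$, define $\beta_i(\chi)$
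as follows, with $\alpha=\alpha(\chi)$.
\begin{center}
\begin{tabular}{l|cccccc}
 & $i=0$ & $1$ & $2$ & $3$ & $4$ & $\ge5$\\ \hline
$Q\not\equiv3\bmod4$ & $1$ & $-1$ & $-1$ & $1$ & $0$ & $0$\\
$Q\equiv3\bmod8$ & $\alpha$ & $2-2\alpha$ & $\alpha-2$ & $-2$ & $2$ & $0$\\
$Q\equiv7\bmod8$ & $2$ & $0$ & $0$ & $0$ & $-2$ & $0$
\end{tabular}
\end{center}
Put $t_k(1,M)=\dim S_k^\new(M)_\theta$. For $Q>1$ and $M=2^iM'$ prime to $Q$,
with $M'$ odd, put
\[ t_k(Q,M)=\frac{(-1)^{k/2}}2[h(-4Q)]_2\,\kappa_Q(M')
 \sum_{\theta_\chi=\theta}\beta_i(\chi)+\delta\mu(M)-\frac{\rho'}2. \]
Here $\rho'=(-1)^{\lfloor m/2\rfloor}\kappa_1(M)$ if $Q=2$ and $\theta=0$. If
$Q=4$ and $M$ is a square, $\rho'$ is the number of primitive $\psi$ of
conductor $\sqrt M$ with $\psi+\psi^{-1}\equiv\theta$. Otherwise $\rho'=0$.

\begin{thm}\label{thm:pat}
For all $N$, even $k\ge2$, systems $\theta$, and sign patterns $\eps$ for
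$D\parallel N$,
\[ \dim S_k^{\new,\eps}(N)_\theta=2^{-\omega(D)}\sum_{Q\parallel D}\eps(Q)
 \sum_{s^2\mid Q}\mu(s)\,t_k(Q/s^2,N/Q). \]
\end{thm}

\begin{proof}
The projector onto the $\eps$-eigenspace is $2^{-\omega(D)}\sum\eps(Q)W_Q$. By
\eqref{eq:new}, it is enough to show that $t_k(Q,M)$ is the convolution of
$\mu*\mu$ with $M\mapsto\tr(W_Q\mid S_k(QM)_\theta)$. This is clear for $Q=1$.
For $Q>1$ we evaluate Proposition \ref{prop:trace}.

Only characters of $\Pic(\Z[\sqrt{-Q}])$ contribute. By Lemma \ref{lem:local},
$H_E$ times the factors $g_p$ with $p\mid Q$ is $[h(-4Q)]_2$. At an odd
$p\mid M$ the tree fixed by $\iota$ is a line or a point, so
$g_p=1+\leg{-Q}p$. If $Q$ is odd and $i\ge1$, then $g_2$ is the number of
$J_2$-orbits of oriented paths of length $i$ in the tree described before
\eqref{eq:theta2}. The group $J_2$ flips the edge, rotates the three leaves, or
translates the line. So the values of $g_2$ for $i=0,1,2,\dots$ are
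\[ 1,1,0,0,\dots;\qquad\alpha,2,2,0,0,\dots;\qquad2,4,6,8,8,\dots \]
for $Q\equiv1\bmod4$, $Q\equiv3\bmod8$ and $Q\equiv7\bmod8$ respectively.
Convolution with $\mu*\mu$ takes second differences at each prime, which gives
$\kappa_Q$ and $\beta_i$. It turns the constant function $1$ into $\mu$, and
$\rho$ into $\rho'$.
\end{proof}

In the whole newspace, the bias of a sign pattern is a combination of many
class numbers. In squarefree level the classes pull these terms apart.

\begin{cor}\label{cor:one}
Let $N$ be squarefree and let $\theta$ be nonzero at some odd prime. There is
at most one $Q\mid N$ with $Q>1$ such that $\theta=\theta_\chi$ for a character
$\chi$ of $\Pic(\Z[\sqrt{-Q}])$. For every sign pattern $\eps$ for $N$,
\[ \dim S_k^{\new,\eps}(N)_\theta=
 2^{-\omega(N)}\big(\dim S_k^\new(N)_\theta+\eps(Q)\,t_k(Q,N/Q)\big), \]
where the last term is omitted if there is no such $Q$.
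\end{cor}

\begin{proof}
We have $\delta=\rho'=0$ and $\chi\ne1$, so $\theta$ determines
$\Q(\sqrt{-Q})$.
\end{proof}

The pattern $-_D$, with all signs $-1$, was shown in \cite{M18} to be extremal
in the whole space, under an extra condition when $3\mid D$. This holds class
by class, and without that condition.

\begin{cor}
Let $N$ be odd and squarefree, $D\mid N$ and $k\ge4$. For every $\theta$, the
pattern $-_D$ maximizes $\dim S_k^{\new,\eps}(N)_\theta$ if
$\frac k2+\omega(N)$ is even, and minimizes it if $\frac k2+\omega(N)$ is odd.
\end{cor}

\begin{proof}
We have $\beta_0\ge0$ and $\kappa_Q(p)\le0$. So for $Q>1$, the number
$(-1)^{\omega(Q)}t_k(Q,N/Q)$ is zero or has sign $(-1)^{k/2+\omega(N)}$.
\end{proof}

\section{Bounds on the weight for all sign patterns to occur}\label{sec:occur}

In this section we remove $2$ from $P$, so that classes are defined by the
coefficients of odd index. A class with irreducible Galois representation has
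$\theta\ne0$.

\begin{thm}\label{thm:occur}
Let $N$ be squarefree and $\theta\ne0$. Suppose $k\ge8$, or $k\ge6$ and $N$ is
odd. Then for every sign pattern $\eps$ for $N$,
\[ \dim S_k^{\new,\eps}(N)_\theta\ge\frac{\dim S_k^\new(N)_\theta}{3\cdot2^{\omega(N)}}. \]
In particular, if the class is nonempty, it meets at least $2^{\omega(N)}$
Galois orbits.
\end{thm}

\begin{proof}
By Corollary \ref{cor:one} we may assume that $\theta=\theta_\chi$ for a
character $\chi\ne1$ of $\Pic(\Z[\sqrt{-Q}])$ with $1<Q\mid N$. We must show
$|t_k(Q,N/Q)|\le\frac23\dim S_k^\new(N)_\theta$. Let $N'$ be the odd part of
$N$, and put
\[ x=\dim S_2^\new(N')_\theta,\qquad y=\dim S_2^\new(2N')_\theta. \]
In any weight $|\beta_0|,|\beta_1|\le2$, and in weight $2$ we have
$\beta_0\ge1$. So for odd $Q$ we get $|t_k(Q,N/Q)|\le2|t_2(Q,N'/Q)|\le2x$. For
even $Q$ we get $|t_k(Q,N/Q)|=|t_2(Q,N/Q)|\le y$.

Let $n\mid N'$ and $\Gamma=\Gamma_0(n)/\pm1$. Let $\Pi$ be a finite-dimensional
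representation of $\GL_2(\F_2)$ over $\Fb$. Each $T_p$ acts on
$H^0(\Gamma,\Pi)$ by $p+1=0$. If $p\equiv3\bmod4$, then $T_p$ also kills
$H^2(\Gamma,\Pi)$ and $H^2(\Gamma,\Sym^{k-2}\calO^2)$. Indeed it factors
through the cohomology of $\Gamma_0(np)/\pm1$, a free product of copies of $\Z$
and $\Z/3$. The only quadratic subfield of the field cut out by $\Ind\chi$ is
$\Q(\sqrt{-Q})\ne\Q(i)$, so $\theta(p)\ne0$ for some such $p$. Hence the
$\theta$-parts of all these groups vanish.

It follows that $\dim H^1(\Gamma,\Pi)_\theta$ is additive in $\Pi$. Since
$\Ind\chi$ is irreducible, Eichler--Shimura shows that it equals
$2\dim S_k(n)_\theta$ for $\Pi=\Sym^{k-2}$. By Shapiro's lemma it equals
$2\dim S_k(2n)_\theta$ for $\Pi=\Sym^{k-2}\otimes(1\oplus\mathrm{St})$, where
$\mathrm{St}$ is the irreducible representation of dimension $2$. Subtracting
oldforms, we obtain an additive function $\ell$ with
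\[ \ell(\Sym^{k-2})=\dim S_k^\new(N')_\theta,\qquad
 \ell(\Sym^{k-2}\otimes(\mathrm{St}-1))=\dim S_k^\new(2N')_\theta. \]
In particular $\ell(1)=x$ and $\ell(\mathrm{St}-1)=y$. On elements of order $1$
and $3$, the Brauer characters of $1$, $\mathrm{St}-1$ and $\Sym^{k-2}$ are
$(1,1)$, $(1,-2)$ and $(k-1,r)$, where $r=\leg{k-1}3$. Therefore
\begin{align*}
 \dim S_k^\new(N')_\theta&=\frac{2(k-1)+r}3\,x+\frac{k-1-r}3\,y,\\
 \dim S_k^\new(2N')_\theta&=\frac{2(k-1)-2r}3\,x+\frac{k-1+2r}3\,y.
\end{align*}
The first is at least $3x$ for $k\ge6$, and the second is at least $3x+3y$ for
$k\ge8$.
\end{proof}

Neither bound on $k$ can be lowered. Take $Q=N$ and $\chi$ of order $3$. For
$(N,k)=(11,4)$ we have $h(-44)=3$ and $(x,y)=(1,0)$. For $(N,k)=(26,6)$ we have
$h(-104)=6$ and $(x,y)=(0,2)$. In both cases the class consists of two
newforms, and Corollary \ref{cor:sqfree} shows that both have root number $+1$.

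\end{document}
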